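# Tight welfare guarantees for learning in Walrasian auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Many markets clear several products at once and reopen every day. We study the welfare lost when bidders learn in a repeated Walrasian auction, the extension of the uniform price auction to distinct items. For gross substitutes bidders who do not overbid, the known bound on the price of anarchy is $4$. Our main tool is a decomposition of the utility that accounts for the gaps between a participant's bids. It lowers the bound to $2.583\ldots$, the root of $\rho=2+\ln\frac{\rho+1}{2}$, for every choice of clearing prices. This covers Nash equilibria, Bayes–Nash equilibria with correlated valuations, and no-regret play with changing valuations. For no-regret play we prove that the constant is optimal. If bids may exceed values by a factor $1+\gamma$, the optimal constant is the root of $\rho=2+\gamma+\ln\frac{\rho+1}{2}$, which replaces the known bound $4+2\gamma$.

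## 1 Introduction

Call markets and multi-product auctions collect the demands of their participants and announce prices at which the declared market clears. With one product, this is the uniform price auction. With several, it is the Walrasian auction. The outcome is efficient when demands are truthful, but a participant can lower the prices by asking for less.

When such a market is held repeatedly, participants can learn how much to understate, and it is natural to ask how much welfare survives. Babaioff et al. (2014) proved that at least a quarter of the optimum does, whatever the size of the market. To our knowledge, this constant has been neither improved nor matched. We determine the optimal one.

**Auction rules.** A finite set $M$ of items is sold to $n$ bidders. A valuation is a monotone function $v:2^M\to\mathbb R_+$ with $v(\emptyset)=0$. For prices $p\in\mathbb R_+^M$, let $p(S)=\sum_{j\in S}p_j$ and
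$$v^*(p)=\max_{S\subseteq M}\big[v(S)-p(S)\big].$$
The maximizers are *demanded* at $p$. A valuation is *gross substitutes* if, whenever $S$ is demanded at $p$ and $q\ge p$, some bundle demanded at $q$ contains $\{j\in S:q_j=p_j\}$. All valuations and bids in this paper are gross substitutes. A *Walrasian mechanism* runs as follows.

1. Each bidder $i$, with valuation $v_i$, submits a bid $b_i$.
2. The mechanism selects, measurably, prices $p$ and a partition $(X_i)_i$ of $M$ such that $b_i$ demands $X_i$ at $p$ for every $i$.
3. Bidder $i$ obtains the utility $u_i(v_i;\mathbf b)=v_i(X_i)-p(X_i)$.

The *English* mechanism selects the lowest clearing prices and the *Dutch* mechanism the highest. For identical items, these are the first rejected bid and last accepted bid rules. We write $W=\sum_iv_i(X_i)$ for the welfare and $\mathrm{OPT}$ for its maximum over partitions.

**Repeated setting.** The auction is run at times $t\in[T]$, with valuations $\mathbf v^t$ that may change between rounds. A *policy* $\sigma$ maps a bidder's own valuation to a bid. The regret of bidder $i$ is
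$$R_{i,T}=\sup_\sigma\ \mathbb E\sum_{t=1}^T\Big[u_i\big(v_i^t;\sigma(v_i^t),\mathbf b^t_{-i}\big)-u_i(v_i^t;\mathbf b^t)\Big].$$
A joint law of $(\mathbf v,\mathbf b)$ with $\mathbb E[\mathrm{OPT}]<\infty$ is a *coarse equilibrium* if, for all $i$ and $\sigma$,
$$\mathbb E\big[u_i(v_i;\mathbf b)\mid v_i\big]\ \ge\ \mathbb E\big[u_i(v_i;\sigma(v_i),\mathbf b_{-i})\mid v_i\big].$$
Drawing the rounds independently from such a law gives $R_{i,T}\le0$ for every $i$. Nash, coarse correlated and Bayes–Nash equilibria are special cases.

**Overbidding.** Without a restriction on bids, even a second price auction has no welfare guarantee. For $\gamma\ge0$, we call play *$\gamma$-bounded* if every submitted bid satisfies $b_i(S)\le(1+\gamma)v_i(S)$ for all $S$. The case $\gamma=0$ is the usual no-overbidding assumption. The *price of anarchy* of a mechanism is the supremum of $\mathbb E[\mathrm{OPT}]/\mathbb E[W]$ over its $\gamma$-bounded coarse equilibria.

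**Remark 1.** Babaioff et al. (2014) state their results with an exposure factor, which bounds payments rather than bids. A $\gamma$-bounded bid has exposure factor $\gamma$, so our lower bound also applies in their formulation. Our upper bound uses the condition on bids.

**Related Work.** Babaioff et al. (2014) obtain the bound $4+2\gamma$ by letting each bidder declare half of their valuation and summing the resulting externalities. Better guarantees are known under large market assumptions (Cole and Tao, 2016).

For identical items, Markakis and Telelis (2015) and Syrgkanis and Tardos (2013) gave the first bounds, and de Keijzer et al. (2013) improved them to $3.1462$. Birmpas et al. (2019) showed that the exact value for pure Nash equilibria is $2.188\ldots$, which is therefore a lower bound for the English mechanism. Kroll et al. (2026) give a tight bound for budgeted bidders who submit a single price and quantity.

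Randomized deviations that depend only on the bidder's own valuation are a standard way to handle correlated types and learning (Lucier and Paes Leme, 2011; Caragiannis et al., 2015). The density $1/(1-\theta)$, which we use on part of the range, comes from this literature. Coarse equilibria of Bayesian games are studied by Hartline et al. (2015).

Potfer et al. (2024) study the regret of one bidder in uniform price auctions. Building on Brânzei et al. (2023), they describe a bid vector through its bids and its *bid-gaps*. They then split the utility between the two, according to whether the bidder or an opponent sets the price. They do not study welfare or distinct items.

**Contribution.** We isolate a bidder's declared surplus, which for identical items is a sum over bid-gaps, and use it to bound welfare. The part of the utility that comes from gaps is large whenever a bidder can choose between their current bundle and their optimal one. This gives the upper bound $\rho_\gamma$, the unique root larger than $1$ of
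$$\rho=2+\gamma+\ln\frac{\rho+1}{2}.\tag{1}$$
We then construct coarse equilibria of the Dutch mechanism whose inefficiency approaches $\rho_\gamma$. Hence $\rho_\gamma$ is the exact price of anarchy of that mechanism, and the best constant valid for all Walrasian mechanisms. Table 1 collects these results.

| Outcomes | Literature | This work | Lower bound |
|---|---|---|---|
| No-regret, no overbidding | $4$ | $2.583\ldots$ | $2.583\ldots^\star$ |
| No-regret, $\gamma$-bounded | $4+2\gamma$ | $\rho_\gamma$ | $\rho_\gamma^\star$ |
| Nash and Bayes–Nash, no overbidding | $4$ | $2.583\ldots$ | $2.188\ldots$ |

*Table 1: Worst-case inefficiency of Walrasian mechanisms. Bounds marked $\star$ are proved here for the Dutch mechanism. The last one is due to Birmpas et al. (2019).*

## 2 Bids and bid-gaps

We first explain the role of bid-gaps for identical items. We then define their counterpart for distinct items and bound it from below. Appendix C lists the standard facts (F1)–(F4) that we use.

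**Motivation for a finer accounting.** Suppose that a bidder with marginal values $v_l$ and marginal bids $b_1\ge\dots\ge b_K\ge b_{K+1}=0$ wins $x$ identical items at price $p$. Writing the utility in terms of what Potfer et al. (2024) call bid-gaps gives
$$\sum_{l\le x}(v_l-p)=\sum_{l\le x}(v_l-b_l)+\sum_{l\le K}l\cdot\mathrm{length}\big((b_{l+1},b_l)\cap(p,\infty)\big).$$
The first sum runs over bids, and is what the bidder would earn if they paid those bids. The second runs over the bid-gaps above the price. An analysis that bounds payments by bids discards it. This second sum equals $\sum_l(b_l-p)_+=b^*(p)$, an expression that also makes sense for distinct items.

### 2.1 Utility decomposition

Fix valuations $\mathbf v$ and $\gamma$-bounded bids $\mathbf b$, with outcome $(X,p)$. Let $(Y_i)_i$ be an optimal partition, and let $D_i=X_i\setminus Y_i$.

For a bidder $i$ and $\theta\in[0,1]$, let $(X^\theta,p^\theta)$ be the outcome of $(\theta v_i,\mathbf b_{-i})$. Let $f_i(\theta)$ be its declared welfare and $U_i(\theta)$ the utility of $i$. We define
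$$\phi_i(\theta)=f_i(\theta)-f_i(0),\qquad G_i(\theta)=(\theta v_i)^*(p^\theta)\ge0,$$
and call $G_i$ the *gap term*.

**Lemma 1.** The function $\phi_i$ is continuous and piecewise linear. For all but finitely many $\theta$,
$$U_i(\theta)=(1-\theta)\phi_i'(\theta)+G_i(\theta).$$

*Proof.* By (F1), $f_i$ is the maximum over partitions of an affine function of $\theta$, and $X^\theta$ attains this maximum. So $f_i'(\theta)=v_i(X_i^\theta)$ wherever the derivative exists. Since $\theta v_i$ demands $X_i^\theta$, we have $G_i(\theta)=\theta v_i(X_i^\theta)-p^\theta(X_i^\theta)$. Adding $(1-\theta)v_i(X^\theta_i)$ gives $U_i(\theta)$. ∎

### 2.2 Bounding the gap term

Let $E_i=\sum_{k\ne i}\big[b_k(X_k)-b_k(X_k\setminus Y_i)\big]$ be the declared loss of the other bidders when $Y_i$ is taken from them. The next lemma credits bidder $i$ with the values of both $Y_i$ and $D_i$, even when the two bundles are perfect substitutes.

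**Lemma 2.** For every $\theta\in[0,1]$,
$$\phi_i(\theta)+G_i(\theta)\ \ge\ \theta\big(v_i(Y_i)+v_i(D_i)\big)-p(X_i)-E_i .$$

*Proof.* By (F1),
$$f_i(\theta)+G_i(\theta)=p^\theta(M)+2G_i(\theta)+\sum_{k\ne i}b_k^*(p^\theta).$$
Bound one copy of $G_i(\theta)$ from below using the bundle $Y_i$, the other using $D_i$, and $b_k^*(p^\theta)$ using $X_k\setminus Y_i$. These bundles partition $M$, so the prices cancel:
$$f_i(\theta)+G_i(\theta)\ge\theta v_i(Y_i)+\theta v_i(D_i)+\sum_{k\ne i}b_k(X_k\setminus Y_i).$$
At the original prices, (F1) gives
$$f_i(0)\le p(M)+\sum_{k\ne i}b_k^*(p)=p(X_i)+\sum_{k\ne i}b_k(X_k).$$
Subtracting proves the claim. ∎

**Lemma 3.** $\sum_iE_i\le(1+\gamma)\sum_kv_k(D_k)$.

*Proof.* Fix $k$. As $b_k$ is submodular, the map $S\mapsto b_k(X_k)-b_k(X_k\setminus S)$ is superadditive on disjoint sets. Therefore
$$\sum_{i\ne k}\big[b_k(X_k)-b_k(X_k\setminus Y_i)\big]\le b_k(X_k)-b_k(X_k\cap Y_k)\le b_k(D_k)\le(1+\gamma)v_k(D_k).$$
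Summing over $k$ gives the result. ∎

## 3 Deviation and welfare guarantees

We present one randomized policy, derive the upper bound from it, and then state the matching lower bound. From now on,
$$\rho=\rho_\gamma,\qquad \eta=\frac2{\rho+1},\qquad \tau=1-\eta,\qquad \kappa=1+\ln\frac1\eta .$$
Equation (1) says that $\kappa=\rho-1-\gamma$.

### 3.1 A randomized shading policy

The policy bids $\Theta v_i$, where $\Theta$ has density $\omega/\kappa$ on $[0,1]$ and
$$\omega(\theta)=\frac1{\max(1-\theta,\eta)}.$$
Low bids ($\theta\le\tau$) collect the first term of Lemma 1. High bids, which go all the way up to the truthful one, also collect the gap term.

**Lemma 4.** In every Walrasian mechanism, for all valuations and $\gamma$-bounded bids,
$$\kappa\sum_i\Big(\mathbb E[U_i(\Theta)]-u_i(v_i;\mathbf b)\Big)\ \ge\ \frac{\rho}{\rho+1}\big(\mathrm{OPT}-\rho W\big).$$

*Proof.* Lemma 1 and $G_i\ge0$ give $\int_0^\tau U_i\,\omega\ge\phi_i(\tau)$. On $[\tau,1]$ we write $U_i=((1-\theta)\phi_i)'+\phi_i+G_i$, so that
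$$\int_\tau^1U_i\,\omega=-\phi_i(\tau)+\frac1\eta\int_\tau^1(\phi_i+G_i).$$
The average of $\theta$ over $[\tau,1]$ is $\bar\theta=\rho/(\rho+1)$. Adding the two integrals and applying Lemma 2,
$$\kappa\,\mathbb E[U_i(\Theta)]\ge\bar\theta\big(v_i(Y_i)+v_i(D_i)\big)-p(X_i)-E_i.$$
We sum over $i$, and use Lemma 3 and $\sum_kv_k(D_k)\le W$:
$$\kappa\sum_i\mathbb E[U_i(\Theta)]\ge\bar\theta\,\mathrm{OPT}-(1+\gamma-\bar\theta)W-p(M).$$
Now subtract $\kappa\sum_iu_i(v_i;\mathbf b)=\kappa(W-p(M))$. Since $\kappa\ge1$ and $\kappa+1+\gamma=\rho$, the result is at least $\bar\theta\,\mathrm{OPT}-(\rho-\bar\theta)W$. Finally, $\rho-\bar\theta=\bar\theta\rho$. ∎

### 3.2 Welfare Analysis

**Theorem 1.** In every Walrasian mechanism, every $\gamma$-bounded sequence of play with finite expected optimal welfare satisfies
$$\mathbb E\sum_{t=1}^T\mathrm{OPT}^t\ \le\ \rho_\gamma\Big(\mathbb E\sum_{t=1}^TW^t+\sum_i\max(R_{i,T},0)\Big).$$
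The price of anarchy is at most $\rho_\gamma$.

*Proof.* Sum Lemma 4 over the rounds and take expectations. The shading policy is a mixture of the policies $v\mapsto\theta v$, so the total gain it offers bidder $i$ is at most $R_{i,T}$. Since $\kappa\le\rho-1$, we have $\kappa(\rho+1)/\rho\le\rho$, which gives the inequality. A coarse equilibrium is the case $T=1$ with non-positive regrets. ∎

The proof uses only the regret against proportional shading. This is a one-dimensional class of policies that never overbid.

**Lower bound.** The constant cannot be improved, even for bidders who have no regret against any policy, including those that overbid.

**Theorem 2.** For every $\gamma\ge0$ and $\rho'<\rho_\gamma$, the Dutch mechanism has a finitely supported $\gamma$-bounded coarse equilibrium with $\mathbb E[\mathrm{OPT}]>\rho'\,\mathbb E[W]$. This holds for any tie-breaking between allocations.

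*Proof sketch.* A bidder has many slots, each of which can be filled with items of several grades. They do not know which of two roles they have. As a *holder*, they receive items for free, and an upgrade would cost exactly what it adds in value. As a *buyer*, they face opposing bids below their value but usually stay out.

Suppose they bid a fraction $y$ of the value of one grade. They lose $y$ as a holder of this grade, and recover $(y-\tau)_+/\eta$ through the gap term as a holder of a lower grade. The opposing bids are chosen so that their gain as a buyer equals this net loss. The difficulty is to rule out all other gross substitutes bids, such as caps on the quantity won. For this we spread the number of available items over many scales and sum by parts. Appendices A and B contain the complete proof. ∎

## 4 Conclusion

We determined the worst-case welfare of no-regret bidders in Walrasian auctions, for every level of overbidding. The improvement comes from the part of the utility that bid-gaps describe.

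The upper bound holds for all pricing rules and all the equilibrium notions above. The lower bound uses the Dutch rule and coarse equilibria with correlated valuations. We do not determine the exact constant for the English rule, or for Nash and Bayes–Nash equilibria. Without overbidding, these now lie between $2.188$ and $2.584$.

## A The hard instance

This appendix constructs the law of $(\mathbf v,\mathbf b)$ for Theorem 2 and bounds its welfare. Appendix B shows that it is a coarse equilibrium.

### A.1 Parameters

Fix $\varepsilon\in(0,1)$. We choose integers $h,L,N,J,Q$ in this order, each large enough in terms of the previous parameters. The notation $O(\cdot)$ hides constants that depend only on $\gamma,\varepsilon,h,L$. Let
$$\Lambda=\sum_{m=h^2}^N\frac1m,\qquad a_k=\eta^{-k/h}\ \ (k\in\mathbb Z),\qquad H=2a_L .$$
Then $\Lambda\to\infty$ as $N\to\infty$, and $a_{k+h}-a_k=\tau a_{k+h}$.

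Let $\mu$ be the measure $dz/(1-z)^2$ on $[0,\tau]$, an equal-utility curve of the kind used in lower bounds for identical items. Its mass is $\tau/\eta$, and $\int z\,d\mu=\tau/\eta-\ln(1/\eta)$. Since $2\tau/\eta=\rho-1$, equation (1) gives
$$\frac\tau\eta+\int z\,d\mu=1+\gamma,\qquad \frac{1+\tau}\eta=\rho.\tag{2}$$
Let $\mu_h$ be the image of $\mu$ under rounding up to a multiple of $\tau/h$. Then $\int z\,d\mu_h\to\int z\,d\mu$ as $h\to\infty$, and
$$\mu_h([0,y])\le\frac y{1-y}\ \text{ for }0\le y<\tau,\qquad \mu_h([0,y])=\frac\tau\eta\ \text{ for }y\ge\tau.\tag{3}$$

### A.2 Bidders and roles

A *block* is a set $B$ of at least two items, together with a *level* $\beta>0$ and an *owner* who bids
$$S\mapsto\beta\min\big(|S\cap B|,\,|B|-1\big).$$
Different blocks are disjoint. A *passive* owner has this bid as their valuation.

An *active* bidder has $N$ slots. Each slot has one *option* of each grade $k\in[L]$, worth $a_k$, and the $NL$ options are distinct items. The value of a bundle is the sum, over slots, of the value of the best option it contains. All these valuations and bids are gross substitutes by (F3).

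The slots of each active bidder are put in a uniformly random order. The bidder has one of the following *roles*, where $k\in[L]$ and $h^2\le m\le N$. Each role $c$ has a weight $w(c)$.

- **Holder $(k,m,r)$**, with $0\le r<h$ and weight $\frac1{ha_km^2}$. The bidder owns the block made of the grade $k$ options of their first $m-r$ slots. If $k\le L-h$, the grade $k+h$ options of their first $m$ slots form a block of level $\tau a_{k+h}$, called their *target*.
- **Buyer $(k,m,z)$**, with $z$ in the support of $\mu_h$ and weight $\frac{\mu_h(\{z\})}{a_km^2}$. The bidder owns no block. Their target has level $za_k$ and is made of the grade $k$ options of their first $m$ slots.

The sum of all weights is $O(1)$.

### A.3 Chains

Every target is owned by a new bidder. For a target of size $s$ and level $\beta$, let $k'$ be the least integer with $(1+\gamma)a_{k'}\ge\beta$.

- With probability $\varepsilon$, the owner is passive. If the target is that of a buyer, we call this buyer *lucky*.
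- Otherwise, if $k'\ge1$ and $s\le N-h$, the owner is a holder $(k',s+r,r)$, with $r$ uniform in $\{0,\dots,h-1\}$.
- In the remaining case, the owner is passive.

A lucky buyer of grade $k$ bids additively $(1+\tau)a_k/2$ on each item of their target, which exceeds its level. Other buyers bid zero.

Iterating from a first active bidder produces a *chain*. If the first bidder is a holder of grade $k$, their own block has level $a_k$. All bids are $\gamma$-bounded, by the choice of $k'$. Let $P(c,c')$ be the probability that the target of role $c$ is owned by role $c'$.

**Lemma 5.** For $h$ large enough, grades strictly decrease along a chain, and $\sum_cw(c)P(c,c')\le w(c')$ for every role $c'$.

*Proof.* The target of a role of grade $k$ has level $\xi a_k$, where $\xi=z$ for a buyer and $\xi=\tau/\eta$ for a holder. By (2), $\xi\le\tau/\eta<1+\gamma$. Hence $k'<k$ for large $h$.

Only holders have predecessors. Fix $c'=(k',m,r)$ and let $s=m-r$. We may assume $s\ge h^2$, as otherwise the sum is zero. For each $\xi$, at most one grade $k$ leads to $k'$, and it satisfies $\xi a_k>(1+\gamma)a_{k'-1}$. Therefore
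$$\sum_cw(c)P(c,c')\le\frac{1-\varepsilon}{hs^2}\cdot\frac{\eta^{-1/h}}{(1+\gamma)a_{k'}}\Big(\frac\tau\eta+\int z\,d\mu_h\Big).$$
We have $m/s\le1+1/h$. By (2), the ratio of the right-hand side to $w(c')$ tends to $1-\varepsilon$ as $h\to\infty$, uniformly in $c'$. ∎

Let $w_0=w-wP\ge0$, and let $\zeta>0$ be its total mass. We draw the first role of a chain from $w_0/\zeta$. Since $P^L=0$, we have $\sum_{j\ge0}w_0P^j=w$. So **a chain contains role $c$ exactly $w(c)/\zeta$ times in expectation**. It has at most $L+1$ blocks.

### A.4 The market and its welfare

The market has four parts.

1. There are $Q$ independent chains.
2. For every size in $\{2,\dots,N\}$ and each of the finitely many possible levels, there are extra blocks with passive owners. Their numbers are independent and uniform in $\{0,\dots,J\}$.
3. There is a *pool* of items, whose size is independent and uniform in $\{NL,\dots,NL+J\}$. Two pool bidders value each pool item additively at $H$ and bid truthfully. The options of an active bidder that lie outside their own block and their target are distinct pool items. Different bidders may share these options.
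4. Worthless items, and bidders with zero valuations and bids, bring the numbers of items and bidders up to fixed totals.

Finally, the labels of the items and of the bidders are permuted independently and uniformly at random. The resulting law has finite support.

The outcome is as follows. Pool items go to pool bidders. A lucky buyer wins their whole target and pays at most their bid. In every other block $B$, the owner wins at least $|B|-1$ items. By (F2) the Dutch prices on such a block are zero, since removing one item does not reduce the declared welfare.

**Lemma 6.** For $L$, then $N$, and finally $Q$ large enough,
$$\frac{\mathbb E[\mathrm{OPT}]}{\mathbb E[W]}\ge\frac{(1-\varepsilon)\rho}{1+\varepsilon\rho+\varepsilon}.$$

*Proof.* We measure expected welfare in units of $Q/\zeta$, so that role $c$ counts with weight $w(c)$.

Give every target to the bidder who targets it. For each grade $k\le L-h$, holders then contribute $\Lambda/\eta$ and buyers $\tau\Lambda/\eta$. By (2), $\mathbb E[\mathrm{OPT}]\ge\rho\Lambda(L-h)$.

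The expected welfare is at most the sum of the following terms.

- Holders get at most $\Lambda L$ from their own blocks.
- Except for lucky buyers, an active bidder receives at most one item of their target. This contributes $O(1)$.
- A target with a passive owner generates at most its value to the bidder who targets it. The event of probability $\varepsilon$ thus contributes at most $\varepsilon\rho\Lambda L$, and targets of size above $N-h$ contribute $O(1)$.
- A role of grade $k$ has target level at least $\tau a_k/h$. So $k'\le0$ occurs for at most $C_h$ grades, with $C_h$ independent of $L$. These contribute at most $\rho\Lambda C_h$.
- The contribution of the extra blocks and the pool tends to zero as $Q\to\infty$.

For large parameters, the total is at most $\Lambda L(1+\varepsilon\rho+\varepsilon)$, and $L-h\ge(1-\varepsilon)L$. ∎

## B Deviation analysis

Bidders who are not active play a best response in every realization. A passive owner either gets their maximal value for free, or faces a lucky buyer whose bids exceed their value. A pool bidder cannot get a pool item for less than $H$. A bidder with zero valuation has nothing to gain.

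Now fix a bidder, and condition on their being active and on the labels of their options. Let $O$ be the set of these options. Because of the random permutations, their role has law proportional to $w$, and their slot order is uniform and independent of the role. We may therefore compare utilities by summing over roles with the weights $w$.

Under the prescribed bids, a holder gets at least $(m-h)a_k$, and a lucky buyer at least $m\eta a_k/2$. The weighted utility is thus at least
$$\Lambda L\Big(1+\frac{\varepsilon\tau}2\Big)-O(1).\tag{4}$$
Fix any gross substitutes bid $b'$ on $M$. We show that it does worse. All the estimates below are uniform in $b'$.

### B.1 Utility in one realization

Let $A$ be the bidder's own block and $Z$ their target, of level $\beta$. Either set may be empty, and $\beta=0$ if $Z=\emptyset$. The only opponents who bid on $O$ are the owner of $Z$ and the pool bidders.

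Let $\mathcal E$ be the unordered collection of all other opposing bids, together with the pool bids restricted to $M\setminus O$. Let $b''$ be the convolution of $b'$ with these bids. For $S\subseteq O$, set
$$\tilde b(S)=b''\big(S\cup(M\setminus O)\big)-b''(M\setminus O).$$
By (F3), $\tilde b$ is gross substitutes. It depends only on $b'$ and $\mathcal E$.

For disjoint $A',Z'\subseteq O$, consider the additive costs $q$ equal to $0$ on $A'$, to $\beta$ on $Z'$, and to $H$ on the rest of $O$. Define
$$F(A',Z')=\tilde b^*(q)-\tilde b^*(H,\dots,H).$$
This function is monotone, lies between $0$ and $H(|A'|+|Z'|)$, and is submodular by (F4). Define $\hat F(A',Z')$ in the same way, except that $x$ items of $Z'$ cost $\beta(x-1)_+$ in total. Then
$$F\le\hat F\le F+\beta.$$

The maximal declared welfare under $b'$ equals $\hat F(A,Z)$ plus a constant. With the same constant, it is at most $\hat F(A\setminus j,Z)$ after removing an item $j\in A$. After removing $j\in Z$ it is at most $F(A,Z\setminus j)$, because the owner's bid is additive on $Z\setminus j$. By (F2), the Dutch prices satisfy
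$$p_j\ge\hat F(A,Z)-\hat F(A\setminus j,Z)\ \ (j\in A),\qquad p_j\ge\hat F(A,Z)-F(A,Z\setminus j)\ \ (j\in Z).\tag{5}$$

**Lemma 7.** The utility $u$ of a holder $(k,m,r)$ who bids $b'$ satisfies
$$u\le ma_k+\beta-\sum_{j\in A}\big[\hat F(A,Z)-\hat F(A\setminus j,Z)\big].\tag{6}$$
For a buyer $(k,m,z)$, let $\Delta_j=F(\emptyset,Z)-F(\emptyset,Z\setminus j)$. Let $x^+$ be the largest number of items of $Z$ in a bundle attaining $F(\emptyset,Z)$. Then
$$u\le a_k+(a_k-\beta)x^+-\sum_{j\in Z}\Delta_j.\tag{7}$$

*Proof.* Items outside $O$ have no value to the bidder. Pool items cost at least $H$, which exceeds their value.

*Holder.* If the bidder wins at least two items of $Z$, each costs at least $\beta$, since otherwise the owner would demand it. As $a_{k+h}-\beta=a_k$, the bidder's value minus their payments outside $A$ is at most $ma_k+\beta$. No opponent bids on $A$, so any item of $A$ allocated to an opponent has price zero. The bidder therefore pays all of $p(A)$, and (5) gives (6).

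*Buyer.* If some bundle attaining $F(\emptyset,Z)$ meets $Z$, then $\hat F(\emptyset,Z)=F(\emptyset,Z)+\beta$, and (5) gives
$$p_j\ge\beta+\Delta_j\quad\text{for all }j\in Z.\tag{8}$$
If $\Delta_j>0$, every bundle attaining $F(\emptyset,Z)$ contains $j$. Then (8) holds and $p_j>\beta$, so no opponent demands $j$ and the buyer wins it.

Let $x$ be the number of items of $Z$ that the buyer wins. If $x\le1$, the previous observation gives $u\le a_k-\sum_j\Delta_j$.

Suppose $x\ge2$, and let $S$ be the buyer's bundle within $O$. It attains $\hat F(\emptyset,Z)$, so it is best for the additive costs among the bundles that meet $Z$. Adding at most one item to $S$ and removing at most one leaves a bundle that meets $Z$. By the single improvement property (F2), $S$ attains $F(\emptyset,Z)$. Hence $x\le x^+$ and (8) holds, which gives (7). ∎

### B.2 The rest of the market carries almost no information

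Condition also on the bidder's whole chain, their position in it, and their slot order. Up to a uniformly random labelling of $M\setminus O$, the collection $\mathcal E$ is determined by:

- the other $Q-1$ chains;
- for each size and level, the number of extra blocks plus the number of blocks of the bidder's chain other than $A$ and $Z$;
- the number of pool items outside $O$.

No lucky buyer bids on the blocks counted in the second item, because a lucky buyer is the only active bidder of their chain.

The counts in the last two items are independent uniform variables on $\{0,\dots,J\}$, shifted by at most $L+1+2N$ in total. So the conditional law of $\mathcal E$ is within total variation distance $(L+1+2N)/J$ of one fixed law.

The right-hand sides of (6) and (7) are bounded in absolute value, independently of $J$, $Q$ and $b'$. For $J$ large enough, drawing $\mathcal E$ from the fixed law changes their weighted sum by at most $1$. **We may thus treat $\tilde b$ as independent of the role and of the slot order.** Expectations below are over $\tilde b$ and the slot order, and sums over $m$ run from $h^2$ to $N$.

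### B.3 Averaging over scales

The next lemma shows that, under the weights $m^{-2}$, a sum of marginal contributions is as large as the total contribution, up to a bounded error.

**Lemma 8.** Let $1\le d\le h$ and let $g:\{0,\dots,N\}\to\mathbb R$ satisfy $|g(m)|\le2Hm$. Then
$$\sum_m\frac{m-d}{d\,m^2}\big(g(m)-g(m-d)\big)=\sum_m\frac{g(m)}{m^2}+O(1).$$

*Proof.* For $h^2\le m\le N-d$, the coefficient of $g(m)$ on the left is
$$\frac1d\Big(\frac{m-d}{m^2}-\frac m{(m+d)^2}\Big)=\frac{m^2-md-d^2}{m^2(m+d)^2}=\frac1{m^2}+O(m^{-3}).$$
The resulting errors sum to $O(1)$. The remaining $O(1)$ boundary terms are each $O(1)$. ∎

For $k\in[L]$ and $\beta\in[0,H]$, let $\psi_k(m,\beta)$ be the expectation of $F(\emptyset,Z')$ when $Z'$ consists of the grade $k$ options of the first $m$ slots, at cost $\beta$. Define
$$\Phi_k(z)=\frac1{a_k}\sum_m\frac{\psi_k(m,za_k)}{m^2},\qquad 0\le z\le H/a_k .$$
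This function is convex, non-increasing and Lipschitz, and it vanishes at $H/a_k$. Hence there is a finite nonnegative measure $\nu_k$ on $(0,H/a_k]$ such that
$$\Phi_k(z)=\int(y-z)_+\,\nu_k(dy).$$
The left derivative of $\Phi_k$ at $z>0$ is $-\nu_k([z,\infty))$. For $k>L$ we set $\nu_k=0$.

**Lemma 9.** Under $b'$, the weighted sum of the bounds (7) over buyers of grade $k$ is at most
$$\int(1-y)\,\mu_h([0,y])\,\nu_k(dy)+O(1).$$
The weighted sum of the bounds (6) over holders of grade $k$ is at most
$$\Lambda\Big(1+\frac\tau{\eta h}\Big)-\int y\,\nu_k(dy)+\frac1\eta\int(y-\tau)_+\,\nu_{k+h}(dy)+O(1).$$

*Proof. Buyers.* Fix $z$ and let $\beta=za_k$. The left derivative of $F(\emptyset,Z)$ in $\beta$ is $-x^+$, so
$$\sum_m\frac{\mathbb E[x^+]}{m^2}=\nu_k([z,\infty)).$$
The first $m$ slots are exchangeable, so
$$\mathbb E\sum_{j\in Z}\Delta_j=m\big(\psi_k(m,\beta)-\psi_k(m-1,\beta)\big).$$
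This difference is nonnegative, so we may replace the factor $m$ by $m-1$ to get a lower bound. Lemma 8 with $d=1$ then gives
$$\sum_m\frac1{a_km^2}\,\mathbb E\sum_{j\in Z}\Delta_j\ge\Phi_k(z)-O(1).$$
The sum of the bounds (7) with weights $1/(a_km^2)$ is therefore at most
$$(1-z)\,\nu_k([z,\infty))-\Phi_k(z)+O(1)=\int(1-y)\mathbb 1\{y\ge z\}\,\nu_k(dy)+O(1).$$
Integrating against $\mu_h(dz)$ proves the first claim.

*Holders.* Let $f(s,m)$ be the expectation of $F(A',Z')$ when $A'$ consists of the grade $k$ options of the first $s$ slots, and $Z'$ of the grade $k+h$ options of the first $m$ slots. If $k>L-h$, take $Z'=\emptyset$. Define $\hat f(s,m)$ likewise from $\hat F$.

Let $s=m-r$. By exchangeability of the first $s$ slots, the sum in (6) has expectation
$$s\big(\hat f(s,m)-\hat f(s-1,m)\big)\ge(m-h)\big(\hat f(s,m)-\hat f(s-1,m)\big).$$
Averaging over $r$ makes the right-hand side telescope. Since $F\le\hat F\le F+\beta$, the average is at least
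$$\frac{m-h}h\big(f(m,m)-f(m-h,m)-\beta\big).\tag{9}$$
Let $g(m)=f(m,m)-f(0,m)$. Submodularity gives $f(m-h,m)-f(0,m)\le g(m-h)$. So (9) is at least
$$\frac{m-h}h\big(g(m)-g(m-h)\big)-\frac{m\beta}h.$$
We sum with weights $1/(a_km^2)$, apply Lemma 8 with $d=h$, and use $\beta\le\tau a_k/\eta$. The weighted sum of the bounds (6) is then at most
$$\Lambda\Big(1+\frac\tau{\eta h}\Big)-\frac1{a_k}\sum_m\frac{g(m)}{m^2}+O(1).$$
Finally, monotonicity gives $g(m)\ge f(m,0)-f(0,m)$. By definition of $\nu_k$ and $\nu_{k+h}$, and because $a_{k+h}=a_k/\eta$,
$$\frac1{a_k}\sum_m\frac{f(m,0)}{m^2}=\int y\,\nu_k(dy),\qquad \frac1{a_k}\sum_m\frac{f(0,m)}{m^2}=\frac1\eta\int(y-\tau)_+\,\nu_{k+h}(dy).$$
This proves the second claim. ∎

### B.4 Proof of Theorem 2

We sum Lemma 9 over the grades, and add the nonnegative terms $\frac1\eta\int(y-\tau)_+\,d\nu_k$ for $k\le h$. The weighted utility of $b'$ is at most
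$$\Lambda L\Big(1+\frac\tau{\eta h}\Big)+\sum_{k=1}^L\int\Big[-y+\frac{(y-\tau)_+}\eta+(1-y)\,\mu_h([0,y])\Big]\nu_k(dy)+O(1).$$
By (3), the bracket is non-positive for $y<\tau$. For $y\ge\tau$, it equals
$$-y+\frac{y-\tau+(1-y)\tau}{\eta}=0.$$
So the weighted utility of every deviation is at most $\Lambda L\big(1+\frac{\tau}{\eta h}\big)+O(1)$.

Take $h>2/(\varepsilon\eta)$. For $N$ large enough, this bound is smaller than (4), uniformly in $b'$. The law of Appendix A is therefore a $\gamma$-bounded coarse equilibrium. No step depended on how ties between allocations are broken. By Lemma 6, the ratio $\mathbb E[\mathrm{OPT}]/\mathbb E[W]$ exceeds $\rho'$ once $\varepsilon$ is small enough. ∎

## C Restated results from the literature

For gross substitutes bids $\mathbf b$, let $\mathcal W^{\mathbf b}(S)$ be the maximum of $\sum_ib_i(S_i)$ over partitions of $S$. This function is the *convolution* of the bids.

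**(F1) Existence and duality** (Kelso and Crawford, 1982). Clearing prices and a corresponding partition exist, and every such partition maximizes the declared welfare. For all $p\ge0$,
$$\mathcal W^{\mathbf b}(M)\le p(M)+\sum_ib_i^*(p),$$
with equality at clearing prices.

**(F2) Structure and highest prices** (Gul and Stacchetti, 1999). Gross substitutes valuations are submodular. They have the single improvement property: a bundle that is not demanded can be strictly improved by adding at most one item and removing at most one. The highest clearing prices are
$$p_j=\mathcal W^{\mathbf b}(M)-\mathcal W^{\mathbf b}(M\setminus j).$$

**(F3) Closure** (Murota, 2003; Paes Leme, 2017). Additive valuations, unit-demand valuations and the valuations $S\mapsto\beta\min(|S\cap B|,s)$ are gross substitutes. The class is closed under nonnegative scaling and under convolution, hence under sums over disjoint sets of items. If $b$ is gross substitutes, so is $S\mapsto b(S\cup C)-b(C)$ on $M\setminus C$.

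**(F4) Indirect utility** (Ausubel and Milgrom, 2002). If $b$ is gross substitutes, then $b^*$ is submodular in the prices:
$$b^*(p\vee q)+b^*(p\wedge q)\le b^*(p)+b^*(q).$$
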